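\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}{Question}
\theoremstyle{definition}
\newtheorem{Comment}[Theorem]{Comment}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\te}{\tilde e}
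\newcommand{\tf}{\tilde f}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\tw}{\mathsf{t}}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\oN}{\overline{\nabla}}

\begin{document}

\title[The categorical half-twist]{The half-twist for categorical representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We categorify the formula expressing the $R$-matrix of $U_q(\g)$ through the
half-twist. Let $\Theta$ be the Rickard complex of the longest element of the
Weyl group. On any tensor product of two categorical representations, in the
sense of Losev and Webster, we show that $\Theta$ turns standardization into
costandardization, and that on the factors it acts by $\Theta\boxtimes\Theta$,
up to an autoequivalence fixing every simple object. This holds for every
semisimple $\g$, over any field, and for arbitrary factors. We deduce that
$\Theta$ is a perverse equivalence in all finite types, that it is a Ringel
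self-duality of each of Webster's tensor product algebras, and that it computes
Webster's half-twist braiding functor up to a Morita equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be a complex semisimple Lie algebra, and let $V$ and $W$ be finite
dimensional representations of $U_q(\g)$. Kirillov--Reshetikhin \cite{KR} and
Levendorskii--Soibelman \cite{LS} found that the $R$-matrix satisfies
\begin{equation}\label{classical}
t_{V\otimes W}=(t_V\otimes t_W)\circ R,
\end{equation}
where $t$ is a normalization of the longest element of the quantum Weyl group.
Snyder and Tingley \cite{ST} interpreted $t$ as the operation of turning a ribbon
over. Equation \eqref{classical} then says that turning over two ribbons together
is the same as crossing them and turning over each one. Thus the braiding, and
with it the quantum knot invariants, can be recovered from an operator which is
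defined on one representation at a time.

The terms of \eqref{classical} have counterparts in higher representation theory,
where $V$ and $W$ are replaced by abelian categories $\cA$ and $\cB$ with actions
of $\g$:

$\bullet$ The half-twist corresponds to the derived equivalence $\Theta$ obtained
by composing the Rickard complexes of \cite{CR} along a reduced word for the
longest element $w_0$.

$\bullet$ The space $V\otimes W$ corresponds to a stratified category $\cC$ with
associated graded $\cA\boxtimes\cB$ (see \cite{LW,W}). There are two natural
functors $\Delta,\nabla:\cA\boxtimes\cB\to\cC$, called standardization and
costandardization. The difference between them plays the role of $R$.

\noindent Our main result, Theorem \ref{main}, is that these are related by
\begin{equation}\label{categorical}
\Theta\circ\Delta\;\cong\;\nabla\circ\Psi\circ(\Theta\boxtimes\Theta),
\end{equation}
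where $\Psi$ is an autoequivalence which fixes every simple object. There is no
restriction on the type of $\g$ or on the ground field, and $\cA$ and $\cB$ need
not categorify irreducible representations. We do not prove that $\Psi$ is
trivial (see Question \ref{qpsi}), but this does not affect the applications.

These applications are in Section \ref{applications}. First,
\eqref{categorical} constrains $\Theta$ on a single factor. We use it to show
that $\Theta$ is exact up to a shift on the minimal categorification of an
irreducible representation, and is a perverse equivalence on every categorical
representation. For simply-laced $\g$ this is due to Halacheva, Licata, Losev and
Yacobi \cite{HLLY}, whose proof rests on the relations of Cautis and Kamnitzer
\cite{CK}. Our proof works in all finite types, and uses no relation between the
Rickard complexes of different simple roots. Second, we show that on each of
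Webster's tensor product algebras a shift of $\Theta$ takes projective modules to
tilting modules, and tilting modules to injective modules. It follows that the
half-twist braiding functor from Webster's construction of knot homology can be
computed, up to a Morita equivalence, from the action of $\g$ alone.

The closest earlier result is due to Losev \cite[Proposition 7.3]{L1}, who
realized Ringel duality by the Rickard complex for tensor powers of the two
dimensional representation of $\fsl_2$. There are parallel statements for
category $\mathcal O$ (see \cite{CM} and the references there) and for the long
wall-crossing functor of a quantized symplectic resolution \cite{L2}. For quiver
varieties, wall-crossing is related to Rickard complexes in \cite{BL}. These
results concern highest weight categories, so they bear on products of minuscule
representations. In all types, Webster \cite[\S 6]{W} proved that his braiding
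functor is a Ringel duality between the algebras for opposite orders of the
factors. That functor is defined by a diagrammatic bimodule, and not in terms of
the action of $\g$.

As with \eqref{classical}, the proof reduces to $\fsl_2$. There the usual way to
study a Rickard complex is to compute its differentials. This is not available
to us, since the axioms for a tensor product say nothing about natural
transformations. Instead we bound the cohomology of $\Theta$ from below, first on
certain costandard objects and then on the corresponding standard objects, until
only one degree is left. At that point the Grothendieck group supplies the
information we need.

\section{Conventions}

The following notation is used throughout.

$\bullet$ $\g$ is a complex semisimple Lie algebra with simple roots $\alpha_i$,
$i\in I$, and simple reflections $s_i$. The element $j^*\in I$ is defined by
$w_0\alpha_j=-\alpha_{j^*}$.

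$\bullet$ $Q_+$ is the monoid generated by the $\alpha_i$. The half sums of the
positive roots and coroots are $\rho$ and $\rho^\vee$, and
$\hgt(\beta)=\langle\beta,\rho^\vee\rangle$.

$\bullet$ $B(\lambda)$ is the crystal of highest weight $\lambda$. The
Sch\"utzenberger involution $\xi$ of $B(\lambda)$ takes the highest element to
the lowest, and satisfies $\xi\tf_j=\te_{j^*}\xi$.

$\bullet$ $\Bbbk$ is a field. Each abelian category is equivalent to the category
of finite dimensional modules over a finite dimensional $\Bbbk$-algebra, and its
simple objects have endomorphism ring $\Bbbk$. We do not use gradings. The
operation $\boxtimes$ corresponds to the tensor product of algebras, and $K_0$ is
the complexified Grothendieck group.

$\bullet$ $D(\cC)$ is the bounded derived category, with $X[1]^k=X^{k+1}$, and
$\Hom^*(X,Y)=\bigoplus_k\Hom(X,Y[k])$. Functors between derived categories are
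triangulated. An equivalence is called \emph{exact} if it preserves the standard
$t$-structures.

$\bullet$ An autoequivalence $\Psi$ of $D(\cC)$ is \emph{neutral} if
$\Psi(L)\cong L$ for every simple $L\in\cC$. Neutral autoequivalences are exact,
and are closed under composition.

\section{Background}

This section collects the known results that we use.

\subsection{Categorical representations}\label{catrep}

A \emph{categorical representation} is an abelian category
$\cC=\bigoplus_\mu\cC_\mu$ with an action of the $2$-Kac--Moody algebra of $\g$
\cite{KL,R} by exact functors $E_i$ and $F_i$. We fix homogeneous parameters for
the quiver Hecke algebra, and require the dots to act nilpotently, as in
\cite[\S 3]{LW}. The functors $E_i$ and $F_i$ are biadjoint, and the induced
operators $e_i$ and $f_i$ make $K_0(\cC)$ a representation of $\g$.

Fix $i$, drop it from the notation, and put
$n=\langle\mu,\alpha_i^\vee\rangle$. On $\cC_\mu$ we have
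$EF\cong FE\oplus\mathrm{id}^{\oplus n}$ if $n\geq0$, and
$FE\cong EF\oplus\mathrm{id}^{\oplus -n}$ if $n\leq 0$. There are divided powers
with $F^a\cong(F^{(a)})^{\oplus a!}$, and likewise for $E$. Suppose
$M\neq0$ is killed by $E$ and has $\fsl_2$-weight $l$. Then $F^{(a)}M\ne0$ exactly
when $0\leq a\leq l$, and in this range
\begin{equation}\label{string}
FF^{(a)}M\cong(F^{(a+1)}M)^{\oplus(a+1)},\qquad
EF^{(a)}M\cong(F^{(a-1)}M)^{\oplus(l-a+1)},
\end{equation}
where $F^{(-1)}=0$.

For a simple object $L$, let $\varepsilon(L)$ and $\varphi(L)$ be the exponents of
the largest powers of $E$ and $F$ which do not kill $L$. We call
$\wid(L)=\varepsilon(L)+\varphi(L)$ the \emph{width} of $L$.

\begin{Theorem}[{see \cite[Proposition 5.20]{CR}, \cite[Theorem 4.31]{BD}}]
\label{crystal}
Let $L$ be simple with $FL\neq0$. The head and socle of $FL$ are isomorphic to the
same simple object $\tf L$. It has the same width as $L$, and occurs in $FL$ with
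multiplicity $\varphi(L)$. All other composition factors of $FL$ have smaller
width. The same holds with $E,\te,\varepsilon$ in place of $F,\tf,\varphi$, and
$\te$ and $\tf$ are inverse to each other where they are defined.
\end{Theorem}

Let $\cL(\lambda)$ be the category of modules over the cyclotomic quiver Hecke
algebra of a dominant weight $\lambda$. It categorifies the irreducible
representation of highest weight $\lambda$ \cite{KK,W}, and its simple objects
$L(b)$ form the crystal $B(\lambda)$ \cite{LV}. Each extremal weight category is
equivalent to the category of vector spaces. We write $v_\lambda$ and
$v_\lambda^{\mathrm{low}}$ for the simple objects of highest and lowest weight.
The algebra is symmetric \cite{SVV}, so the projective cover of $L(b)$ is also its
injective hull.

\subsection{Rickard complexes}

The Rickard complex $\Theta_i$ is a complex of exact functors
$\cC_\mu\to\cC_{s_i\mu}$. Its term in cohomological degree $r$ is
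\begin{equation}\label{terms}
F_i^{(n+r)}E_i^{(r)},\qquad r\geq\max(0,-n).
\end{equation}
This is the complex of \cite[Definition 5.1]{V}. The complexes in \cite{CR,HLLY}
have their differentials in the other direction, and agree with its inverse up to
a shift. We need the differential only through the following theorem.

\begin{Theorem}[{\cite[Theorem 6.4]{CR}, \cite[\S 5]{V}}]\label{rickard}
$\Theta_i$ is an autoequivalence of $D(\cC)$, and
\[
\Theta_iE_i\cong F_i\Theta_i[1],\qquad \Theta_iF_i\cong E_i\Theta_i[-1].
\]
\end{Theorem}

The second isomorphism follows from the first by taking adjoints. For $M$ as in
\eqref{string} we have $\Theta_iM=F^{(l)}M$, and hence
\begin{equation}\label{onstring}
\Theta_i(F^{(a)}M)\cong F^{(l-a)}M[-a].
\end{equation}
The operator which $\Theta_i$ induces on $K_0$ is given by the element
$\dot s_i=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ of the
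$i$-th copy of $SL_2$.

\begin{Definition}
Fix a reduced expression $w_0=s_{i_1}\cdots s_{i_N}$. The categorical half-twist
is $\Theta=\Theta_{i_1}\cdots\Theta_{i_N}$.
\end{Definition}

Everything below holds for each choice of reduced expression.

\subsection{Tensor products}\label{tensor}

Let $\cA$ and $\cB$ be categorical representations, and set
$\cG=\cA\boxtimes\cB$. Write $E_i',F_i'$ for the functors on $\cG$ coming from
$\cA$, and $E_i'',F_i''$ for those coming from $\cB$. A \emph{stratum} is a pair
of weights $\nu=(\nu_1,\nu_2)$, and $\cG_\nu=\cA_{\nu_1}\boxtimes\cB_{\nu_2}$.
For $\gamma$ in the root lattice put
\[
\nu+\gamma=(\nu_1-\gamma,\nu_2+\gamma),
\]
and order the strata by declaring $\nu\leq\nu+\gamma$ for $\gamma\in Q_+$. The
Weyl group acts diagonally on strata, and $w_0$ reverses the order.

Suppose each simple object of an abelian category $\cC$ is assigned to a stratum.
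Let $\cC_{\leq\nu}$ and $\cC_{<\nu}$ be the resulting Serre subcategories. Then
$\cC$ is \emph{standardly stratified} \cite[\S 2]{LW} if two conditions hold. Each
quotient functor $\pi_\nu:\cC_{\leq\nu}\to\cC_{\leq\nu}/\cC_{<\nu}$ has an exact
left adjoint $\Delta_\nu$. The projective cover of a simple object in stratum
$\nu$ has a filtration whose top quotient is $\Delta_\nu$ of an indecomposable
projective, and whose other quotients are $\Delta_\eta$ of projectives, with
$\eta>\nu$. In this case $\pi_\nu$ also has an exact right adjoint $\nabla_\nu$.

\begin{Definition}[{see \cite[Remark 3.6]{LW}}]\label{tpc}
A tensor product of $\cA$ and $\cB$ is a standardly stratified categorical
representation $\cC$, in which stratum $\nu$ has weight $\nu_1+\nu_2$, together
with equivalences $\cC_{\leq\nu}/\cC_{<\nu}\cong\cG_\nu$. Writing
$\Delta=\bigoplus\Delta_\nu$ and $\nabla=\bigoplus\nabla_\nu$, we require for all
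$i$ and all $M\in\cG$ that there be exact sequences
\begin{align}
0\to\Delta(E_i''M)\to E_i\Delta(M)\to\Delta(E_i'M)\to0,\label{DE}\\
0\to\Delta(F_i'M)\to F_i\Delta(M)\to\Delta(F_i''M)\to0,\label{DF}\\
0\to\nabla(E_i'M)\to E_i\nabla(M)\to\nabla(E_i''M)\to0,\label{NE}\\
0\to\nabla(F_i''M)\to F_i\nabla(M)\to\nabla(F_i'M)\to0.\label{NF}
\end{align}
\end{Definition}

\begin{Comment}
Only \eqref{DE} and \eqref{DF} are listed in \cite[Remark 3.6]{LW}. The other two
are the same conditions for the opposite category. For products of irreducible
representations they are automatic \cite[\S 3.4]{LW}.
\end{Comment}

By \eqref{DE} and \eqref{DF}, $\Delta$ induces an isomorphism of representations
$K_0(\cA)\otimes K_0(\cB)\to K_0(\cC)$. The Ext computations in \cite[\S 2]{LW}
show that $\Delta_\nu$ and $\nabla_\nu$ are fully faithful on derived categories,
and that
\begin{equation}\label{orth}
\begin{aligned}
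\Hom^*(\Delta_\nu M,\Delta_\eta N)&=0\quad\text{unless }\nu\leq\eta,\\
\Hom^*(\Delta_\nu M,\nabla_\eta N)&=\delta_{\nu,\eta}\Hom^*(M,N).
\end{aligned}
\end{equation}
The images of the $\Delta_\nu$ generate $D(\cC)$, so they form a semiorthogonal
decomposition. Thus each $X\in D(\cC)$ is an iterated extension of objects
$\Delta_\nu(X_\nu)$, where $X\mapsto X_\nu$ is the left adjoint of $\nabla_\nu$.
Define
\[
\supp X=\{\nu\mid X_\nu\neq0\}.
\]
The support of a cone is contained in the union of the two supports, and the
support of a summand of $X$ is contained in $\supp X$.

\begin{Lemma}\label{strat}
Let $X\in D(\cC)$ be supported in strata $\leq\nu$.
\begin{enumerate}
\item\label{stop} The cohomology of $X$ lies in $\cC_{\leq\nu}$, and
$H^k(X_\nu)\cong\pi_\nu H^k(X)$. There is a natural map $\Delta(X_\nu)\to X$ whose
cone has support $\supp X\setminus\{\nu\}$.
\item\label{scost} If $\Hom^*(\Delta_\eta N,X)=0$ for all $N$ and all $\eta<\nu$,
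then the unit $X\to\nabla(X_\nu)$ is an isomorphism.
\item\label{smap} If $K\in\cC$, and $\eta$ is maximal among the strata of its
composition factors, then $\Hom(\Delta N,K)\neq0$ for some simple
$N\in\cG_\eta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(\ref{stop}) follows from the semiorthogonal decomposition and the exactness of
$\Delta$ and $\pi_\nu$.

(\ref{scost}) The cone of the unit has cohomology in $\cC_{<\nu}$, so it is built
from the $\Delta_\eta N$ with $\eta<\nu$. By \eqref{orth} it receives no maps from
their shifts. Hence it is zero.

(\ref{smap}) The projective cover of some simple object in stratum $\eta$ maps
nontrivially to $K$. By maximality this map factors through $\Delta_\eta(P)$ for a
projective $P$. Now filter $P$ by a composition series, and take the first step
on which the map is nonzero.
\end{proof}

\subsection{Webster's categories}\label{webster}

For a sequence $\ul=(\lambda_1,\dots,\lambda_n)$ of dominant weights, let
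$\cC(\ul)$ be the category of modules over Webster's tensor product algebra
$T^{\ul}$. When $n=1$ this is $\cL(\lambda_1)$.

\begin{Theorem}[{\cite[\S\S 4--5]{W}, see also \cite{LW}}]\label{exists}
With Webster's standardization functors, $\cC(\lambda_1,\dots,\lambda_n)$ is a
tensor product of $\cC(\lambda_1,\dots,\lambda_{n-1})$ and $\cL(\lambda_n)$.
Iterating this, $\cC(\ul)$ is standardly stratified with associated graded
$\cL(\lambda_1)\boxtimes\cdots\boxtimes\cL(\lambda_n)$.
\end{Theorem}

Here \eqref{NE} and \eqref{NF} come from \eqref{DE} and \eqref{DF} by the duality
which reflects diagrams. The simple objects $L(b)$ of $\cC(\ul)$ are indexed by
$b\in B(\lambda_1)\times\cdots\times B(\lambda_n)$. We write $P(b)$ and $I(b)$ for
their projective covers and injective hulls. Applying the iterated $\Delta$ to an
indecomposable projective or to a simple object gives the standard object
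$\Delta(b)$ or the proper standard object $\oD(b)$. The costandard objects
$\nabla(b)$ and $\oN(b)$ are defined dually. An object is \emph{tilting} if it has
a filtration by standard objects and a filtration by costandard objects.

\begin{Theorem}[{\cite[\S 6]{W}}]\label{braidknown}
The half-twist braid acts by an equivalence
\[
\mathbb B:D(\cC(\lambda_n,\dots,\lambda_1))\to D(\cC(\lambda_1,\dots,\lambda_n))
\]
which takes the indecomposable projective objects to the indecomposable tilting
objects.
\end{Theorem}

For $n=2$, the graded version of $\mathbb B$ is Webster's categorification of the
braiding. Theorem \ref{braidknown} is used only in Corollary \ref{braiding}.

\section{The half-twist formula}

In this section $\cC$ is a tensor product of arbitrary categorical representations
$\cA$ and $\cB$, and $\cG=\cA\boxtimes\cB$.

\subsection{The main theorem}

\begin{Theorem}\label{main}
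There is a neutral autoequivalence $\Psi$ of $D(\cG)$ and an isomorphism of
functors $D(\cG)\to D(\cC)$,
\[
\Theta\circ\Delta\;\cong\;\nabla\circ\Psi\circ(\Theta\boxtimes\Theta).
\]
\end{Theorem}

We will deduce this from the following statement about a single reflection, which
takes most of the work.

\begin{Proposition}\label{rankone}
Let $i\in I$ and $M\in D(\cG_\nu)$.
\begin{enumerate}
\item\label{rsupp} $\supp\Theta_i\Delta(M)\subseteq\{s_i\nu-k\alpha_i\mid k\geq0\}$.
\item\label{rtop} The functor $\Phi_i(M)=(\Theta_i\Delta M)_{s_i\nu}$ is isomorphic
to $\Psi_i\circ(\Theta_i\boxtimes\Theta_i)$ for a neutral autoequivalence $\Psi_i$.
\end{enumerate}
\end{Proposition}

\subsection{Test objects}

Until Section \ref{proofmain} we fix $i$ and omit it from $E$, $F$, $s$ and
$\alpha$. Let $L=L_1\boxtimes L_2$ be a simple object of $\cG$, and put
\[
\wid(L)=\wid(L_1)+\wid(L_2),\qquad d(L)=\varepsilon(L_1)+\varepsilon(L_2).
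\]
Let $\sigma L$ be the simple object obtained by reflecting each of $L_1$ and $L_2$
in its string. That is, $\tf^aS$ is replaced by $\tf^{l-a}S$, where $ES=0$ and $S$
has width $l$.

Let $\cG^{<w}$ be the Serre subcategory generated by the simple objects of width
less than $w$. For $L$ of width $w$, we write $X\equiv L[-d]$ if the cohomology of
$X$ in $\cG/\cG^{<w}$ consists of $L$ in degree $d$. Equivalently, $X$ is
isomorphic to $L[-d]$ in the quotient of $D(\cG)$ by the complexes with cohomology
in $\cG^{<w}$.

\begin{Definition}
Let $M_0\in\cG$ be a simple object killed by $E'$ and $E''$, whose two factors have
$\fsl_2$-weights $l$ and $m$. The test objects of $M_0$ are
\[
M(a,b)=F'^{(a)}F''^{(m-b)}M_0,\qquad 0\leq a\leq l,\quad 0\leq b\leq m.
\]
The degree of $M(a,b)$ is $d(a,b)=a+m-b$. For other $(a,b)$ we set $M(a,b)=0$.
\end{Definition}

By \eqref{string}, the functors $F',E',F'',E''$ take a test object $M(a,b)$ to a
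direct sum of a positive number of copies of
\[
M(a+1,b),\quad M(a-1,b),\quad M(a,b-1),\quad M(a,b+1)
\]
respectively. This is the advantage of test objects over simple objects. The next
lemma shows that no information is lost.

\begin{Lemma}\label{test}
Let $G:D(\cG)\to D(\cG)$ be a functor.
\begin{enumerate}
\item\label{tzero} If $G$ kills every test object, then it kills every object.
\item\label{tperv} Suppose $G$ induces $\dot s\otimes\dot s$ on $K_0$, and that
$G(M(a,b))$ is always concentrated in degree $d(a,b)$. Then
$G(L)\equiv\sigma L[-d(L)]$ for every simple $L$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $L$ be simple. By Theorem \ref{crystal} there is a test object $M$ of degree
$d(L)$ in which $L$ occurs, and whose composition factors not isomorphic to $L$
have smaller width. Suppose $h^*$ is a bounded cohomological functor which kills
the simple objects of smaller width. The long exact sequences of a composition
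series of $M$ show that $h^*(M)$ vanishes outside the range of degrees spanned by
$h^*(L)$. They also show that $h^k(M)$ surjects onto $h^k(L)$ at the top of this
range, and that $h^k(L)$ embeds in $h^k(M)$ at the bottom. So $h^*(M)$ and $h^*(L)$
have the same highest and lowest degrees.

Both parts now follow by induction on $w=\wid(L)$. For (\ref{tzero}) take
$h^*=H^*G$. For (\ref{tperv}) take the image of $H^*G$ in $\cG/\cG^{<w}$. Then
$h^*(L)$ is concentrated in degree $d(L)$, and it remains to find its class. If
$S$ is simple of width $l$ and $ES=0$, then Theorem \ref{crystal} gives
$f^{(a)}[S]=\binom la[\tf^aS]$ modulo smaller widths. So by \eqref{onstring},
$\dot s[\tf^aS]=(-1)^a[\tf^{l-a}S]$ modulo smaller widths. Hence $h^{d(L)}(L)$ has
class $[\sigma L]$, and is isomorphic to $\sigma L$.
\end{proof}

The following is an instance of the principle that a perverse equivalence is
determined by its perversity \cite{CRp}. We include the proof.

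\begin{Lemma}\label{neutral}
Let $G$ be an autoequivalence of $D(\cG)$ with $G(L)\equiv\sigma L[-d(L)]$ for all
simple $L$. Then $G\cong\Psi\circ(\Theta_i\boxtimes\Theta_i)$ with $\Psi$ neutral.
In particular, conjugation by $\Theta_i\boxtimes\Theta_i$ preserves neutrality.
\end{Lemma}

\begin{proof}
By \eqref{onstring} and Lemma \ref{test}, $G_0=\Theta_i\boxtimes\Theta_i$ satisfies
the same hypothesis as $G$. Each of them therefore restricts to an autoequivalence
of the category of complexes with cohomology in $\cG^{<w}$. It follows that
$\Psi=GG_0^{-1}$ satisfies $\Psi(L)\equiv L$ for all simple $L$.

Put $X=\Psi(L)$, and assume inductively that $\Psi$ fixes each simple object $S$ of
smaller width. For $k\leq0$,
\[
\Hom(S,X[k])=\Hom(S,L[k])=0,\qquad\Hom(X,S[k])=\Hom(L,S[k])=0.
\]
Applying this to the socle of the lowest cohomology of $X$ and to the head of the
highest, we see that $X$ lies in $\cG$, and that no such $S$ occurs in its socle or
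head. The only other composition factor of $X$ is a single copy of $L$. So
$X\cong L$.

For the last statement, apply the first to $G_0\Psi'$ with $\Psi'$ neutral.
\end{proof}

\subsection{A single reflection}\label{single}

Fix $M_0$ as above, and let $\kappa$ be the coset of its second weight modulo
$\bz\alpha$. Let $\cN\subseteq\cC$ be the Serre subcategory generated by the strata
$\nu$ such that $\nu_2$ lies in $\kappa-Q_+$ but not in $\kappa$. Every simple
object of $\cC$ is a quotient of $\Delta(L)$ for a simple $L$ in the same stratum.
So \eqref{DE} and \eqref{DF} show that $\cN$ is stable under $E$ and $F$.

\begin{Lemma}\label{costandardbound}
$\Theta_i\nabla M(a,b)$ has no cohomology in degrees less than $m-b$.
\end{Lemma}

\begin{proof}
We use descending induction on $b$, for all $a$ at once. The case $b=m$ holds by
\eqref{terms}. For $b<m$, apply $\Theta_i$ to the sequence \eqref{NF} for
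$M(a,b+1)$. By Theorem \ref{rickard} we get a triangle
\[
\Theta_i\nabla M(a,b)^{\oplus p}\to E\,\Theta_i\nabla M(a,b+1)[-1]\to
\Theta_i\nabla M(a+1,b+1)^{\oplus p'},
\]
with $p>0$. By induction the middle term lies in degrees $\geq m-b$, and the right
term lies in degrees $\geq m-b-1$. So the left term lies in degrees $\geq m-b$.
\end{proof}

\begin{Lemma}\label{compare}
The kernel and cokernel of the canonical map $\Delta M(0,b)\to\nabla M(0,b)$ lie in
$\cN$.
\end{Lemma}

\begin{proof}
We treat the kernel $K$. The argument for the cokernel is dual, and uses \eqref{NE}
and \eqref{NF}.

Let $\nu$ be the stratum of $M(0,b)$, so that $K\in\cC_{<\nu}$. If $K\notin\cN$,
then $K$ has a composition factor in a stratum $\nu-k\alpha$ with $k>0$. For the
least such $k$, this stratum is maximal among those of $K$. By Lemma
\ref{strat}(\ref{smap}) it is therefore enough to prove
\begin{equation}\label{nohom}
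\Hom(\Delta N,\Delta M(0,b))=0\quad\text{for $k>0$ and simple }
N\in\cG_{\nu-k\alpha}.
\end{equation}
We use descending induction on $b$, and distinguish two cases.

Suppose $E''N\neq0$. Then $N$ is a quotient of $F''N^+$ for a simple $N^+$, and by
\eqref{DF} $\Delta N$ is a quotient of $F\Delta N^+$. Now
\[
\Hom(F\Delta N^+,\Delta M(0,b))=\Hom(\Delta N^+,E\Delta M(0,b)).
\]
By \eqref{DE}, $E\Delta M(0,b)$ is a sum of copies of $\Delta M(0,b+1)$. So this
space is zero, trivially if $b=m$ and by induction otherwise.

Suppose $E''N=0$. Then the second $\fsl_2$-weight of $N$, which is
$m'=2b-m-2k$, is nonnegative. Hence the total $\fsl_2$-weight $n=l+2b-m$ is
positive. Since $f^n$ is injective on this weight space of $K_0(\cC)$, the exact
functor $F^n$ is faithful on this weight category. By \eqref{DF}, $F^n\Delta N$ is
filtered by standardizations of objects with second $\fsl_2$-weight at least $-m'$.
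On the other hand $F'^{\,l+1}M(0,b)=0$. So $F^n\Delta M(0,b)$ is filtered by
standardizations of objects with second $\fsl_2$-weight at most
\[
(2b-m)-2(n-l)=-(2b-m)<-m'.
\]
All these second weights lie in $\kappa$. Thus each stratum in the first filtration
is strictly above each stratum in the second, and
$\Hom(F^n\Delta N,F^n\Delta M(0,b))=0$ by \eqref{orth}. Faithfulness gives
\eqref{nohom}.
\end{proof}

\begin{Lemma}\label{concentrated}
$H^k(\Theta_i\Delta M(a,b))\in\cN$ for all $k\neq d(a,b)$.
\end{Lemma}

\begin{proof}
By \eqref{DE}, $E^{r}\Delta M(a,b)=0$ for $r>d(a,b)$. So by \eqref{terms} there is
no cohomology above degree $d(a,b)$.

For the degrees below $d(a,b)$ we use induction on $a$, for all $b$ at once. The
functor $\Theta_i$ preserves complexes with cohomology in $\cN$, so the case $a=0$
follows from Lemmas \ref{costandardbound} and \ref{compare}. Now let $a<l$, and
apply $\Theta_i$ to the sequence \eqref{DF} for $M(a,b)$. This gives a triangle
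\[
\Theta_i\Delta M(a+1,b)^{\oplus p}\to E\,\Theta_i\Delta M(a,b)[-1]\to
\Theta_i\Delta M(a,b-1)^{\oplus p'},
\]
with $p>0$. Modulo $\cN$, the middle and right terms lie in degrees at least
$d(a,b)+1=d(a+1,b)$. Hence so does the left term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rankone}]
Let $M\in\cG_\nu$ and $X=\Theta_i\Delta M$. The terms of $X$ are summands of objects
$F^{n+r}E^r\Delta M$. So \eqref{DE} and \eqref{DF} give
$\supp X\subseteq s\nu+\bz\alpha$. The element $\dot s\in SL_2$ acts diagonally on
a tensor product, so in $K_0(\cG)$ we have
\begin{equation}\label{class}
\sum_\eta[X_\eta]=(\dot s\otimes\dot s)[M]\in K_0(\cG_{s\nu}).
\end{equation}

Suppose $M$ is a test object of degree $d$, and let $\eta$ be the largest element of
$\supp X$. Its second weight lies in $\kappa$, so $\pi_\eta$ kills
$\cN\cap\cC_{\leq\eta}$. By Lemmas \ref{strat}(\ref{stop}) and \ref{concentrated},
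$X_\eta$ is concentrated in degree $d$. It is nonzero, so its class is nonzero, and
\eqref{class} forces $\eta=s\nu$. Thus for each $k>0$ the functor sending
$M\in D(\cG_\nu)$ to $(\Theta_i\Delta M)_{s\nu+k\alpha}$ kills all test objects.
Part (\ref{rsupp}) follows by Lemma \ref{test}(\ref{tzero}).

We have also shown that $\Phi_i$ satisfies the hypotheses of Lemma
\ref{test}(\ref{tperv}), so
\begin{equation}\label{Phisimple}
\Phi_i(L)\equiv\sigma L[-d(L)]\quad\text{for all simple }L.
\end{equation}
By Lemma \ref{neutral}, it remains to show that $\Phi_i$ is an equivalence. Let
$\cT^+_\nu$ and $\cT^-_\nu$ be the categories of complexes supported in
$\nu+\bz_{\geq0}\alpha$ and $\nu-\bz_{\geq0}\alpha$. By part (\ref{rsupp}),
$\Theta_i\cT^+_\nu\subseteq\cT^-_{s\nu}$. We prove equality by descending induction
on $\nu$, starting where both sides are zero. The triangulated category
$\Theta_i\cT^+_\nu$ contains
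$\Theta_i\cT^+_{\nu+\alpha}=\cT^-_{s\nu-\alpha}$. So by Lemma
\ref{strat}(\ref{stop}) it contains $\Delta\Phi_i(L)$ for each simple
$L\in\cG_\nu$. By \eqref{Phisimple} these $\Phi_i(L)$ generate $D(\cG_{s\nu})$,
which gives the equality. Therefore $\Theta_i$ induces an equivalence
\[
D(\cG_\nu)\cong\cT^+_\nu/\cT^+_{\nu+\alpha}\longrightarrow
\cT^-_{s\nu}/\cT^-_{s\nu-\alpha}\cong D(\cG_{s\nu}),
\]
and this equivalence is $\Phi_i$.
\end{proof}

\subsection{The longest element}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
For a final segment $w=s_{i_k}\cdots s_{i_N}$ of our reduced expression, put
$\Theta_w=\Theta_{i_k}\cdots\Theta_{i_N}$ and
$\Phi_w=\Phi_{i_k}\cdots\Phi_{i_N}$. Let $Q_w\subseteq Q_+$ be the monoid generated
by the positive roots which $w^{-1}$ makes negative. We claim that, naturally in
$M\in D(\cG_\nu)$,
\begin{equation}\label{triangular}
\supp\Theta_w\Delta M\subseteq w\nu-Q_w,\qquad
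(\Theta_w\Delta M)_{w\nu}\cong\Phi_w(M).
\end{equation}
This is clear for $w=1$. Suppose it holds for $u$, and let $w=s_iu$ be the next
segment, so that $Q_w=s_iQ_u+\bz_{\geq0}\alpha_i$. By Lemma
\ref{strat}(\ref{stop}) there is a triangle
\[
\Delta\Phi_u(M)\to\Theta_u\Delta M\to Y,
\]
where $Y$ is supported on strata $u\nu-\gamma$ with $0\neq\gamma\in Q_u$. By
Proposition \ref{rankone}, $\Theta_iY$ is supported on strata
$w\nu-s_i\gamma-k\alpha_i$ with $k\geq0$. These lie in $w\nu-Q_w$. None of them is
$w\nu$, because $s_i\gamma$ is a nonzero element of $Q_+$. Applying Proposition
\ref{rankone} to the first term as well gives \eqref{triangular} for $w$.

Put $\Phi=\Phi_{w_0}$. By Proposition \ref{rankone}(\ref{rtop}) and the last
statement of Lemma \ref{neutral}, we have
$\Phi\cong\Psi\circ(\Theta\boxtimes\Theta)$ with $\Psi$ neutral. In particular
$\Phi$ is an equivalence.

Write $D_{\geq\nu}$ for the category of complexes supported in strata $\geq\nu$, and
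similarly for the other inequalities. Since $w_0$ reverses the order,
\eqref{triangular} gives $\Theta D_{\geq\nu}\subseteq D_{\leq w_0\nu}$. We prove
equality by descending induction on $\nu$. The inductive hypothesis gives
$\Theta D_{>\nu}=D_{<w_0\nu}$. By Lemma \ref{strat}(\ref{stop}),
$\Theta D_{\geq\nu}$ then contains $\Delta\Phi(M)$ for all $M\in D(\cG_\nu)$. As
$\Phi$ is essentially surjective, equality follows.

Finally, let $M\in D(\cG_\nu)$. By \eqref{orth},
$\Hom^*(D_{>\nu},\Delta M)=0$. Applying $\Theta$, we get
$\Hom^*(D_{<w_0\nu},\Theta\Delta M)=0$. So by Lemma \ref{strat}(\ref{scost}) the
natural map $\Theta\Delta M\to\nabla\Phi(M)$ is an isomorphism.
\end{proof}

\begin{Comment}
Statement \eqref{triangular} is the categorical form of the factorization of $R$ as
an ordered product over the positive roots. Each reflection contributes terms in
the direction of one new root.
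\end{Comment}

\section{Irreducible representations and their tensor products}\label{applications}

We now apply Theorem \ref{main} to Webster's categories. We begin by using an
auxiliary tensor factor to study $\Theta$ on $\cL(\lambda)$ itself.

\subsection{The half-twist on an irreducible representation}

\begin{Theorem}\label{exact}
Let $\lambda$ be dominant, let $\beta\in Q_+$, and put $h=\hgt(\beta)$. Then
\[
\Theta[h]:D(\cL(\lambda)_{\lambda-\beta})\to D(\cL(\lambda)_{w_0(\lambda-\beta)})
\]
is exact, and takes $L(b)$ to $L(\xi b)$.
\end{Theorem}

The proof takes place in $\cC=\cC(\lambda,\rho)$. The highest stratum of weight
$\lambda+\rho-\beta$ is $\nu=(\lambda-\beta,\rho)$. Just below it are the strata
$\nu-\alpha_j$, whose second weights $\rho-\alpha_j=s_j\rho$ are extremal. The next
lemma says that the extensions between these strata detect cohomological degree.

\begin{Lemma}\label{detect}
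Fix $j\in I$, and let $N$ be a projective generator of $\cG_{\nu-\alpha_j}$. Let
$Y\in D(\cG_\nu)$, and suppose $E_j'H^k(Y)\neq0$. Then
$\Hom(\Delta N,\Delta Y[r])\neq0$ for both $r=k$ and $r=k+1$.
\end{Lemma}

\begin{proof}
We omit $j$ from the notation. We can write $N=F''Q$, where $Q=P\boxtimes v_\rho$
and $P$ is projective. The strata of $Q$ and $F'Q$ are maximal, so \eqref{DF} is a
projective resolution
\[
0\to\Delta(F'Q)\to F\Delta(Q)\to\Delta N\to0.
\]
For $Z\in\cG_\nu$ it gives a natural map
\[
\partial_Z:\Hom(F\Delta Q,\Delta Z)\to\Hom(\Delta F'Q,\Delta Z),
\]
with kernel $\Hom(\Delta N,\Delta Z)$. Both sides are exact in $Z$. Since
$E\Delta Z\cong\Delta E'Z$, both have the same dimension as $\Hom(Q,E'Z)$.

For $Z=H^k(Y)$, the long exact sequence shows that $\ker\partial_Z$ is a quotient of
$\Hom(\Delta N,\Delta Y[k])$, and that $\operatorname{coker}\partial_Z$ embeds in
$\Hom(\Delta N,\Delta Y[k+1])$. So we must show that $\partial_Z$ is not bijective
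when $E'Z\neq0$. By counting dimensions, bijectivity passes from $Z$ to its
subobjects and quotients. Thus it suffices to show that
$\Hom(\Delta N,\Delta Z)\neq0$ when $Z$ is simple and $E'Z\ne0$.

Let $X$ be the simple head of $\Delta Z$, and $K$ the radical. If $K$ has a
composition factor in stratum $\nu-\alpha$, we are done by Lemma
\ref{strat}(\ref{smap}). Suppose it does not. Then $K$ lies in the category $\cN$ of
Section \ref{single}, for $\kappa=\rho+\bz\alpha$. Let $a\geq1$ be maximal with
$E'^aZ\neq0$. We have $E^a\Delta Z\cong\Delta(E'^aZ)\notin\cN$, so
$\varepsilon(X)=a$. The simple object $X_0=\te^aX$ is a quotient of
$\Delta(E'^aZ)$. Hence it is the head of $\Delta Z_0$, for a simple $Z_0$ with second
weight $\rho$ and $E'Z_0=0$.

Let $X_1$ be the head of $\Delta(F''Z_0)$. It is a simple quotient of $F\Delta Z_0$.
So $E^2X_1=0$, and there is a nonzero map $\Delta Z_0\to EX_1$. By Theorem
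\ref{crystal} $EX_1$ is simple, and therefore $\te X_1=X_0$. It follows that
$X=\tf^{a-1}X_1$ is a quotient of $F^{a-1}\Delta(F''Z_0)$. But this object has no
composition factor with second weight $\rho$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
First consider an object of extremal weight $\eta$. By \eqref{terms}, $\Theta_i$
takes it to a complex with one term, in degree
$\max(0,-\langle\eta,\alpha_i^\vee\rangle)$. So $\Theta$ takes it to an object in
degree $\sum_{\gamma>0}\max(0,-\langle\eta,\gamma^\vee\rangle)$, the sum being over
the positive roots. This proves exactness when $h=0$, and also for the weight
$\rho-\alpha_j$ of $\cL(\rho)$.

Now let $h>0$, and use induction. Let $\Phi=\Psi\circ(\Theta\boxtimes\Theta)$ be the
functor from Theorem \ref{main}. By induction and the previous paragraph, $\Phi[h]$
is exact on $D(\cG_{\nu-\alpha_j})$ for each $j$. Take $S\in\cG_{w_0\nu}$, and define
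$Y\in D(\cG_\nu)$ by $\Phi(Y)[h]\cong S$. We will show that $Y$ lies in $\cG_\nu$.

Fix $j$, and let $N$ be as in Lemma \ref{detect}. Then $\Phi(N)[h]$ is a projective
object with second weight $w_0\rho+\alpha_{j^*}$. So it has the form $E''Q$, where
$E=E_{j^*}$ and $Q=P\boxtimes v_\rho^{\mathrm{low}}$ with $P$ projective. By Theorem
\ref{main},
\begin{equation}\label{transport}
\Hom^*(\Delta N,\Delta Y)\cong\Hom^*(\nabla E''Q,\nabla S).
\end{equation}
We compute the right side using \eqref{NE}. The objects $Q$ and $E'Q$ are projective
in $\cG$, and $F\nabla S\cong\nabla F'S$ by \eqref{NF}. So
\[
\Hom^*(\nabla E'Q,\nabla S)=\Hom^*(E'Q,S),\qquad
\Hom^*(E\nabla Q,\nabla S)=\Hom^*(Q,F'S)
\]
are both concentrated in degree $0$. Hence \eqref{transport} is concentrated in
degrees $0$ and $1$. By Lemma \ref{detect}, $E_j'H^k(Y)=0$ for all $k\neq0$.

This holds for every $j$. Since $\beta\neq0$, no nonzero object of
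$\cL(\lambda)_{\lambda-\beta}$ is killed by all the $E_j$. So $Y\in\cG_\nu$. Thus
the inverse of $\Phi[h]$ takes $\cG_{w_0\nu}$ into $\cG_\nu$. Two bounded
$t$-structures with nested hearts are equal, so $\Phi[h]$ is exact on
$D(\cG_\nu)$. As $\Psi$ is exact and $\Theta v_\rho=v_\rho^{\mathrm{low}}$, it
follows that $\Theta[h]$ is exact on $D(\cL(\lambda)_{\lambda-\beta})$.

These functors therefore permute the simple objects of $\cL(\lambda)$, taking the
highest to the lowest. On $K_0$ they agree, up to a sign on each weight space, with a
lift of $w_0$ to the simply connected group. So they carry $f_j$ to a nonzero
multiple of $e_{j^*}$. By Theorem \ref{crystal}, the operators $\tf_j$ and $\te_j$ can
be read off from the actions of $f_j$ and $e_j$ on the classes of simple objects.
Hence the permutation carries $\tf_j$ to $\te_{j^*}$, and is equal to $\xi$.
\end{proof}

\begin{Comment}
For any weight $\mu$,
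$\hgt(\lambda-\mu)+\hgt(\lambda-w_0\mu)=\langle2\lambda,\rho^\vee\rangle$. So on
$\cL(\lambda)$,
\[
\Theta^2L(b)\cong L(b)[-\langle2\lambda,\rho^\vee\rangle].
\]
The sign $(-1)^{\langle2\lambda,\rho^\vee\rangle}$ by which the ribbon element of
\cite{ST} differs from the standard one is the Euler characteristic of this shift.
The same ribbon element is the one used in \cite{W}.
\end{Comment}

\subsection{Perversity}

Let $\cC$ be any categorical representation. For $r\in\frac12\bz$, let
$\cC^{\leq r}$ consist of the objects $X$ such that every weight $\eta$ occurring in
an object $E_{j_1}\cdots E_{j_p}X$, $p\geq0$, has
$\langle\eta,\rho^\vee\rangle\leq r$. Define $\cC^{<r}$ in the same way. These are
Serre subcategories, and the commutation relations show that they are stable under
all $E_j$ and $F_j$. The following says that $\Theta$ is perverse with respect to
this filtration. For simply-laced $\g$, compare \cite[Theorem B]{HLLY}.

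\begin{Corollary}\label{perverse}
Let $X\in\cC^{\leq r}$ have weight $\mu$. Then $H^k(\Theta X)\in\cC^{<r}$ unless
$k=r-\langle\mu,\rho^\vee\rangle$.
\end{Corollary}

\begin{proof}
Put $h=r-\langle\mu,\rho^\vee\rangle$. Let $L_0$ be a simple object killed by all the
$E_j$, whose weight $\lambda$ satisfies $\langle\lambda,\rho^\vee\rangle=r$. By
\cite[\S 5.1]{R} (see the proof of \cite[Proposition 3.2]{LW}), there is a strongly
equivariant additive functor from the projective objects of $\cL(\lambda)$ to $\cC$
which takes $v_\lambda$ to $L_0$. It commutes with $\Theta$. Let $F_{\mathbf j}$ be a
product of $h$ of the functors $F_j$. By Theorem \ref{exact}, the complex of
projectives $\Theta F_{\mathbf j}v_\lambda$ is homotopy equivalent to a projective in
degree $h$. So $\Theta F_{\mathbf j}L_0$ is concentrated in degree $h$.

By adjunction, each simple object of weight $\mu$ which lies in $\cC^{\leq r}$ but not
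in $\cC^{<r}$ is a quotient of such an object $F_{\mathbf j}L_0$, and is a subobject
of another. Now work modulo $\cC^{<r}$. Let $k$ be the largest degree in which
$H^k(\Theta L)\neq0$ for some simple $L\in\cC^{\leq r}$ of weight $\mu$. A surjection
$F_{\mathbf j}L_0\to L$ induces a surjection on $H^k\Theta$, so $k=h$. Dually, the
smallest such degree is $h$.
\end{proof}

\subsection{Ringel duality and the braiding}

\begin{Definition}
Let $\ul=(\lambda_1,\dots,\lambda_n)$. The normalized half-twist $\tw$ is the
autoequivalence of $D(\cC(\ul))$ which acts in weight
$\lambda_1+\cdots+\lambda_n-\beta$ as $\Theta[\hgt\beta]$. For $b=(b_1,\dots,b_n)$
put $\xi b=(\xi b_1,\dots,\xi b_n)$.
\end{Definition}

\begin{Theorem}\label{ringel}
For any sequence $\ul$ of dominant weights, the following hold.
\begin{enumerate}
\item\label{ri1} $\tw\,\oD(b)\cong\oN(\xi b)$ and
$\tw\,\Delta(b)\cong\nabla(\xi b)$.
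\item\label{ri2} $\tw$ restricts to an equivalence from the projective objects to the
tilting objects. Thus it identifies $T^{\ul}$ with its own Ringel dual, up to Morita
equivalence.
\item\label{ri3} $\tw^2P(b)\cong I(b)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(\ref{ri1}) For $n=1$ this is Theorem \ref{exact}, since projective covers and
injective hulls agree in $\cL(\lambda)$. For $n>1$ write $b=(b',b_n)$, and apply
Theorem \ref{main} to the tensor product in Theorem \ref{exists}. By induction,
\[
\tw\,\oD(b)\cong\nabla\Psi\bigl(\oN(\xi b')\boxtimes L(\xi b_n)\bigr),\qquad
\tw\,\Delta(b)\cong\nabla\Psi\bigl(\nabla(\xi b')\boxtimes I(\xi b_n)\bigr).
\]
The two objects in parentheses are the proper costandard and costandard objects of
$\cC(\lambda_1,\dots,\lambda_{n-1})\boxtimes\cL(\lambda_n)$. Each is the largest
subobject of an indecomposable injective satisfying a condition on composition
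factors \cite[\S 2.2]{LW}. So each is fixed by the neutral autoequivalence $\Psi$,
and (\ref{ri1}) follows.

(\ref{ri2}) By \cite[\S 2.2]{LW}, an object $X$ has a standard filtration if and only
if $\Ext^{>0}(X,\oN(c))=0$ for all $c$, and a costandard filtration if and only if
$\Ext^{>0}(\oD(c),X)=0$ for all $c$. By (\ref{ri1}), $\tw$ is an equivalence from the
objects with standard filtrations to those with costandard filtrations. If $X$ has a
standard filtration, then
\[
\Ext^k(\tw X,\oN(\xi c))=\Ext^k(X,\oD(c)).
\]
So $\tw X$ is tilting if and only if $\Ext^{>0}(X,\oD(c))=0$ for all $c$. The radical
of $\oD(c)$ lies in lower strata. By induction on strata, the condition is therefore
equivalent to $\Ext^{>0}(X,L(c))=0$ for all $c$, that is, to $X$ being projective.

(\ref{ri3}) The object $\tw P(b)$ is tilting. So $J=\tw^2P(b)$ lies in $\cC(\ul)$, and
\[
\Ext^k(\oN(c),J)=\Ext^k(\oD(\xi c),\tw P(b))
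\]
vanishes for $k>0$. By the dual of the induction in (\ref{ri2}), $J$ is injective. For
$k=0$ the dimension of this space is the multiplicity of $\nabla(\xi c)$ in
$\tw P(b)$, which is the multiplicity of $\Delta(c)$ in $P(b)$. By BGG reciprocity
\cite[\S 2.2]{LW} this is $[\oN(c):L(b)]=\dim\Hom(\oN(c),I(b))$. The classes of the
$\oN(c)$ are a basis of $K_0$, so $J\cong I(b)$.
\end{proof}

\begin{Corollary}\label{braiding}
Webster's half-twist braiding functor factors as $\mathbb B\cong\tw\circ\Omega$, where
$\Omega$ is exact. In each weight $\mu$, $\Omega$ is a Morita equivalence
\[
\cC(\lambda_n,\dots,\lambda_1)_\mu\to\cC(\lambda_1,\dots,\lambda_n)_{w_0\mu}.
\]
\end{Corollary}

\begin{proof}
By Theorems \ref{braidknown} and \ref{ringel}, the equivalence
$\Omega=\tw^{-1}\mathbb B$ takes a projective generator to a projective generator. So
it is exact.
\end{proof}

\begin{Comment}
In the language of \cite{ST}, $\tw$ turns over all $n$ ribbons together, while
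$\Omega$ reverses their order and turns each one back. Corollary \ref{braiding} says
that the second operation exists already for abelian categories. So the $t$-structure
produced by the braiding depends only on the action of $\g$.
\end{Comment}

\section{Questions}

\begin{Question}\label{qpsi}
Is the autoequivalence $\Psi$ in Theorem \ref{main} trivial for Webster's categories?
\end{Question}

Definition \ref{tpc} relates the actions on $\cC$ and on $\cA\boxtimes\cB$ only on
objects, and our proof uses nothing more. To compute $\Psi$ one would have to compare
the quiver Hecke algebra actions and the adjunctions. In Webster's categories these
are explicit.

\begin{Question}
Do the isomorphisms of Theorem \ref{main} and Corollary \ref{braiding} extend to a
coherent action of ribbons with half-twists?
\end{Question}

Such an action would categorify the whole functor constructed in \cite{ST}. The first
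things to check are that the two ways of applying Theorem \ref{main} to a product of
three factors agree, and that $\Theta$ can be moved around Webster's cups and caps.

\begin{Question}
What replaces Theorem \ref{main} for a Kac--Moody algebra of infinite type?
\end{Question}

Proposition \ref{rankone} involves only one simple root, and \eqref{triangular} only
one reduced word. Without a longest element, one could try to pass to the limit along
an infinite reduced word. This would account for real roots only, and it is not clear
how the imaginary roots should enter.

\end{document}
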